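\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\NE}{\mathcal{N}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The mean square bound for the spectral function]
{An elementary proof of the mean square bound\\ for the spectral function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapointe, Polterovich and Safarov proved that the spectral function of
a compact Riemannian $n$-manifold differs from the Euclidean one by
$O(\la^{(n-1)/2})$ in the mean square over one point. We give a short
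proof based on Duhamel's formula and Plancherel's theorem. It needs
neither the wave equation nor Weyl's law, and the constant involves no
derivatives of the curvature. The sharp pointwise Weyl law, which is an
ingredient of the original proof, is obtained as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
The following conventions are in force below.
\begin{itemize}
\item $M$ is a smooth, compact, connected Riemannian manifold without
boundary, of dimension $n\geq1$, with distance $d_{x,y}$ and volume
element $\dr y$.
\item $\Delta$ and $\Delta_0$ are the nonnegative Laplacians on $M$
and on $\R^n$.
\item $\|f\|_p$ is the $L^p$-norm on $M$ or on $\R^n$, according to
where $f$ is defined, and $\|f\|:=\|f\|_2$.
\item $z,\xi\in\R^n$ and $r:=|z|$.
\item $C$ stands for positive constants, possibly different at each
occurrence, that depend only on $n$ and on the numbers $\eps,\kappa$
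in \eqref{theta}.
\end{itemize}

\subsection{Spectral function}
Choose a real orthonormal basis $\{\phi_j\}$ of $L^2(M)$ such that
$\Delta\phi_j=\la_j^2\phi_j$ and $0=\la_0<\la_1\leq\la_2\leq\dots$.
The spectral function of $M$, which does not depend on this choice, is
$$
N_{x,y}(\la)\ :=\ \sum_{0<\la_j<\la}\phi_j(x)\,\phi_j(y)\,.
$$
Its Euclidean counterpart is
\begin{equation}\label{euclid}
\NE(\la,r)\ :=\ (2\pi)^{-n}\int_{|\xi|<\la}e^{iz\cdot\xi}\,\dr\xi
\ =\ \Bigl(\frac{\la}{2\pi r}\Bigr)^{\frac n2}J_{\frac n2}(\la r)\,.
\end{equation}
The Bessel functions satisfy
$(s^\alpha J_\alpha(s))'=s^\alpha J_{\alpha-1}(s)$, and
$s^{1/2}J_\alpha(s)$ is bounded on $(0,\infty)$ for
$\alpha\geq-\frac12$ (see \cite[8.440 and 8.451(1)]{GR}). Hence, for
all $\la,r>0$,
\begin{equation}\label{bessel}
|\NE(\la,r)|\leq C\,\la^{\frac{n-1}2}\,r^{-\frac{n+1}2}\,,\qquad
|\partial_\la\NE(\la,r)|\leq C\,\la^{\frac{n-1}2}\,r^{-\frac{n-1}2}\,.
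\end{equation}

For $x\ne y$, the classical bound on a compact manifold is
$N_{x,y}(\la)=O(\la^{n-1})$ \cite{Ava,Lev,Ho}. Antipodal points of a
sphere show that the exponent cannot be lowered. Lapointe, Polterovich
and Safarov \cite{LPS} proved that the Euclidean exponent
$\frac{n-1}2$ is nevertheless valid on average over $y$. Their main
theorem is Theorem~\ref{main} below, and the aim of this note is to
prove it by elementary means.

\subsection{Discussion}
In \cite[Sections 4.1--4.4]{LPS} the spectral function is first
smoothed in $\la$. The smoothing error is controlled by the pointwise
Weyl law with sharp remainder. The smoothed function is expanded in an
asymptotic series of Bessel functions by means of the Hadamard
parametrix for the wave equation, and the leading coefficient of the
series is then identified.

We replace all these steps by one identity, Lemma~\ref{duhamel}, which
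compares the unsmoothed spectral projections of $\Delta$ and
$\Delta_0$. Its terms are estimated through explicit radial functions
on $\R^n$. The only facts we need about $M$ are the existence of a
smooth eigenbasis and the form of the Laplacian in geodesic polar
coordinates.

The identity combines two classical ideas. Moving a radial Euclidean
kernel to $M$ and correcting it by Duhamel's formula goes back to
Minakshisundaram and Pleijel \cite{MP}. Comparing two spectral
projections through their off-diagonal blocks, which solve equations
of the form $PX-XQ=Y$, is the method of Davis and Kahan \cite{DK}.
When the spectrum of $P$ lies above that of $Q$ with a gap, the
solution is Heinz's integral $X=\int_0^\infty e^{-tP}\,Ye^{tQ}\,\dr t$
(see \cite{He,BR}). In our setting there is no gap, and we stop the
integration at $t=\la^{-1}$. By that time the Euclidean frequencies
are concentrated in a shell of unit width around $|\xi|=\la$. The
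volume of this shell is of order $\la^{n-1}$, which explains the
exponent in the theorem.

The closest earlier argument known to us is due to Dimakis
\cite[Section 4.1]{Di}. On surfaces, he estimates $N_{x,\cdot}(\la)$
multiplied by a fixed smooth function vanishing near $x$. He also uses
off-diagonal blocks and Heinz's integral, applied there to pairs of
spectral clusters of $\sqrt\Delta$. His argument relies on the sharp
local Weyl law and on pseudodifferential commutators, and it does not
treat the comparison with $\NE$ near the diagonal. We also mention
Avakumovi\'c's proof of the sharp Weyl law \cite{Ava}, revisited by
Frank and Sabin \cite{FS}. It avoids the wave equation by using a
resolvent parametrix and a Tauberian theorem.

\subsection{Plan of the paper}
Section~\ref{results} contains the statements. The mean square bound
is proved in full in Section~\ref{proof}. Section~\ref{pointwise} is a
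supplement, in which the same identity is used to recover Weyl's law.

\section{Main results}\label{results}

\subsection{Average over the manifold}
Fix $\eps>0$ smaller than the injectivity radius of $M$. In normal
coordinates $z$ centred at $x$, write $\dr y=\Theta_x(z)\,\dr z$.
Since $\Theta_x(0)=1$, $\nabla\Theta_x(0)=0$ and $M$ is compact, there
is a number $\kappa$ such that
\begin{equation}\label{theta}
|\partial_r\ln\Theta_x|\ \leq\ \kappa\,r\,,\qquad
x\in M\,,\quad 0<r\leq\eps\,.
\end{equation}
In particular, $C^{-1}\leq\Theta_x\leq C$ for $r\leq\eps$, and
$\Vol M\geq C^{-1}$.

\begin{theorem}\label{main}
For all $x\in M$ and all $\la>0$,
\begin{equation}\label{main-est}
\la^{1-n}\int_M\bigl|N_{x,y}(\la)-\NE(\la,d_{x,y})\bigr|^2\,\dr y
\ \leq\ C_M\,,
\end{equation}
where $C_M=C\,(\Vol M+\la_1^{1-n})$.
\end{theorem}

This is \cite[Theorem 2.1.2]{LPS}, with added information about the
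constant.

\begin{remark}
If the sectional curvatures lie in $[-K,K]$ and $K\eps^2\leq1$, the
G\"unther--Bishop comparison inequalities \cite[Chapter III]{Ch} give
\eqref{theta} with $\kappa=(n-1)K$. Thus $C$ is controlled by the
dimension, a curvature bound and the injectivity radius.
\end{remark}

\subsection{Pointwise estimate}
The method also gives the following form of the
Avakumovi\'c--Levitan--H\"ormander theorem. It is not used in the
proof of Theorem~\ref{main}.

\begin{theorem}\label{weyl}
For all $x,y\in M$ and all $\la\geq1$,
$$
|N_{x,y}(\la)-\NE(\la,d_{x,y})|\ \leq\ C\,\la^{n-1}\,.
$$
\end{theorem}

\section{Proof of the mean square bound}\label{proof}

\subsection{Auxiliary functions}
Fix $x\in M$ and $\la\geq1$, and use normal coordinates at $x$ to
identify $B:=\{|z|<\eps\}$ with a ball in $M$. Take a radial function
$\chi\in C_0^\infty(B)$, depending only on $n$ and $\eps$, that equals
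$1$ for $r\leq\eps/2$. For $f\in C^\infty(\R^n)$, let
$Tf\in C^\infty(M)$ be $\chi f$ extended by zero, and put
$$
Rf\ :=\ \Delta Tf-T\Delta_0f\,.
$$
On radial functions,
$\Delta=\Delta_0-(\partial_r\ln\Theta_x)\,\partial_r$. For radial $f$
we therefore have
$$
Rf\ =\ (\Delta\chi)\,f
-(2\,\partial_r\chi+\chi\,\partial_r\ln\Theta_x)\,\partial_rf\,.
$$
This function vanishes outside $B$ and, by \eqref{theta}, satisfies
\begin{equation}\label{R}
|Rf|\ \leq\ C\,\bigl(|f|+|r\,\partial_rf|\bigr)\qquad\text{in }B\,.
\end{equation}

We shall apply this to the smooth radial functions
\begin{align*}
u_t(z)&:=(2\pi)^{-n}\int_{|\xi|<\la}
e^{iz\cdot\xi}\,e^{t(|\xi|^2-\la^2)}\,\dr\xi\,,&&t\in\R\,,\\
v_t(z)&:=(2\pi)^{-n}\int_{|\xi|>\la}
e^{iz\cdot\xi}\,e^{-t(|\xi|^2-\la^2)}\,\dr\xi\,,&&t>0\,.
\end{align*}
Note that $u_0=\NE(\la,r)$ and that
\begin{equation}\label{gauss}
v_t\ =\ e^{t\la^2}G_t-u_{-t}\,,\qquad\text{where}\quad
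G_t(z):=(4\pi t)^{-\frac n2}\,e^{-r^2/4t}\,.
\end{equation}

Let $E$ be the orthogonal projection onto the span of the $\phi_j$
with $0\leq\la_j<\la$. Its kernel is
$E(x,y)=N_{x,y}(\la)+(\Vol M)^{-1}$. Put $E^\perp:=I-E$ and
$S_t:=e^{-t|\Delta-\la^2|}$, so that $S_t$ is a strongly continuous
semigroup of contractions on $L^2(M)$. Finally, define
$$
F(t)\ :=\ S_t\,\bigl(E\,Tv_t-E^\perp\,Tu_t\bigr)\,,\qquad t>0\,.
$$

\begin{lemma}\label{duhamel}
In $L^2(M)$ we have
$$
F(+0)=E(x,\cdot)-Tu_0\qquad\text{and}\qquad
F'(t)=S_t\,\bigl(E\,Rv_t+E^\perp Ru_t\bigr)\,.
$$
\end{lemma}

\begin{proof}
Let $t\to+0$. The Gaussians $G_t$ form an approximate identity and
$\chi\Theta_x=1$ at the origin, so
$\int_M\phi_j\,TG_t\,\dr y\to\phi_j(x)$ for each $j$. As $E$ has
finite rank, $E\,TG_t\to E(x,\cdot)$. Also $Tu_{\pm t}\to Tu_0$. By
\eqref{gauss}, $F(t)\to E(x,\cdot)-E\,Tu_0-E^\perp\,Tu_0$, which is
the first formula.

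The operator $|\Delta-\la^2|$ equals $-(\Delta-\la^2)$ on the range of
$E$ and $\Delta-\la^2$ on the range of $E^\perp$. The functions $Tv_t$
and $Tu_t$ are smooth on $(0,\infty)\times M$, and
$\partial_tv_t=-(\Delta_0-\la^2)v_t$,
$\partial_tu_t=(\Delta_0-\la^2)u_t$. Hence
\begin{align*}
(S_tE\,Tv_t)'&=S_tE\bigl((\Delta-\la^2)T-T(\Delta_0-\la^2)\bigr)v_t
=S_tE\,Rv_t\,,\\
(S_tE^\perp\,Tu_t)'&=-S_tE^\perp\bigl((\Delta-\la^2)T-T(\Delta_0-\la^2)\bigr)u_t
=-S_tE^\perp Ru_t\,.
\end{align*}
Subtracting gives the second formula.
\end{proof}

\subsection{Upper bounds for the auxiliary functions}
In view of \eqref{R}, the next lemma is a calculation in $\R^n$.

\begin{lemma}\label{bounds}
{\rm(i)} If $0<t\leq\la^{-2}$, then
$$
\|Ru_{\pm t}\|\leq C\,\la^{\frac n2+1}\,,\qquad\|RG_t\|_1\leq C\,.
$$
{\rm(ii)} If $\la^{-2}\leq t\leq\la^{-1}$ and $f$ is either $u_t$ or
$v_t$, then
$$
\|Tf\|\leq C\,\la^{\frac n2-1}\,t^{-\frac12}\,,\qquad
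\|Rf\|\leq C\,\la^{\frac{n+1}2}\,.
$$
\end{lemma}

\begin{proof}
(i) The Fourier transform of $u_{\pm t}$ is bounded by $e$ and
supported in $|\xi|\leq\la$. By Plancherel's theorem,
$\|u_{\pm t}\|+\|\nabla u_{\pm t}\|\leq C\la^{\frac n2+1}$. By
scaling, the finite norms $\|G_t\|_1$ and $\|r\,\partial_rG_t\|_1$ do
not depend on $t$. Both bounds now follow from \eqref{R}.

(ii) We use Plancherel's theorem, the substitution $|\xi|=\la\rho$ and
the inequality $|\rho^2-1|\geq|\rho-1|$ to get
\begin{equation}\label{plancherel}
\|f\|^2+\la^{-4}\|\Delta_0f\|^2
\leq C\la^n\int_0^\infty(1+\rho^4)\,\rho^{n-1}\,
e^{-2t\la^2|\rho-1|}\,\dr\rho
\leq\frac{C\la^{n-2}}t\,.
\end{equation}
The last step holds because $t\la^2\geq1$, so that
$(1+\rho^4)\rho^{n-1}\leq Ce^{t\la^2|\rho-1|}$. This proves the bound
for $Tf$.

Next, $r\,\partial_r\,e^{iz\cdot\xi}=\xi\cdot\nabla_\xi\,e^{iz\cdot\xi}$.
One integration by parts in $\xi$ gives
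$$
r\,\partial_rf\ =\ -nf\pm\bigl(\la\,\partial_\la\NE(\la,r)-2t\,\Delta_0f\bigr)\,,
$$
with the upper sign for $u_t$ and the lower sign for $v_t$. Here
$\la\,\partial_\la\NE=(2\pi)^{-n}\la\int_{|\xi|=\la}e^{iz\cdot\xi}\,\dr\sigma(\xi)$
is the boundary term. By \eqref{bessel} and the integrability of
$r^{1-n}$ on $B$, its norm in $L^2(B)$ is at most
$C\la^{\frac{n+1}2}$. Now \eqref{R} and \eqref{plancherel} yield
$$
\|Rf\|\leq C\bigl(\|f\|+t\,\|\Delta_0f\|+\la^{\frac{n+1}2}\bigr)
\leq C\bigl(\la^{\frac n2}+t^{\frac12}\la^{\frac n2+1}+\la^{\frac{n+1}2}\bigr)\,.
$$
Since $t\leq\la^{-1}$, this is at most $C\la^{\frac{n+1}2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $A(\la):=\max_{y\in M}\|E(y,\cdot)\|$. This quantity is finite and
nondecreasing in $\la$, since
$\|E(y,\cdot)\|^2=\sum_{\la_j<\la}\phi_j(y)^2$. By Minkowski's
inequality, $\|Eg\|\leq A(\la)\,\|g\|_1$. Thus \eqref{gauss} and
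Lemma~\ref{bounds}(i) give
\begin{equation}\label{small}
\|E\,Rv_t\|+\|Ru_t\|\ \leq\ C\bigl(A(\la)+\la^{\frac n2+1}\bigr)\,,
\qquad 0<t\leq\la^{-2}\,.
\end{equation}
By Lemma~\ref{duhamel},
\begin{equation}\label{identity}
E(x,\cdot)-Tu_0\ =\ F(\la^{-1})
-\int_{\la^{-2}}^{\la^{-1}}F'(t)\,\dr t
-\int_0^{\la^{-2}}F'(t)\,\dr t\,.
\end{equation}
The operators $S_t$, $E$ and $E^\perp$ are contractions. Applying
Lemma~\ref{bounds}(ii) to the first two terms and \eqref{small} to the
third, we find that
\begin{equation}\label{almost}
\|E(x,\cdot)-Tu_0\|\ \leq\ C\la^{\frac{n-1}2}+C\la^{-2}A(\la)\,.
\end{equation}

Plancherel's theorem gives $\|Tu_0\|\leq C\la^{\frac n2}$. As $x$ is
arbitrary, \eqref{almost} implies
$A(\la)\leq C\la^{\frac n2}+C\la^{-2}A(\la)$. For $\la^2\geq2C$ the
last term is absorbed by the left-hand side. Together with the
monotonicity of $A$, this shows that $A(\la)\leq C\la^{\frac n2}$ for
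every $\la\geq1$. Hence \eqref{almost} becomes
\begin{equation}\label{local}
\|E(x,\cdot)-Tu_0\|\ \leq\ C\la^{\frac{n-1}2}\,,\qquad\la\geq1\,.
\end{equation}

It remains to remove the cutoff and the constant eigenfunction. The
function $Tu_0(y)$ equals $\NE(\la,d_{x,y})$ when $d_{x,y}\leq\eps/2$.
Elsewhere both are bounded by $C\la^{\frac{n-1}2}$, by \eqref{bessel}.
Therefore
\begin{equation}\label{tail}
|Tu_0(y)-\NE(\la,d_{x,y})|+|E(x,y)-N_{x,y}(\la)|
\ \leq\ C\la^{\frac{n-1}2}\,,\qquad y\in M\,.
\end{equation}
The estimates \eqref{local} and \eqref{tail} prove \eqref{main-est}
for $\la\geq1$.

Finally, let $0<\la<1$. Then $|\NE|\leq C\la^n\leq C\la^{\frac{n-1}2}$
by \eqref{euclid}. The function $N_{x,\cdot}(\la)$ vanishes if
$\la\leq\la_1$, and otherwise
$\|N_{x,\cdot}(\la)\|^2\leq A(1)^2\leq C\,(\la/\la_1)^{n-1}$. So
\eqref{main-est} holds in this range too. \qed

\section{Proof of the pointwise bound}\label{pointwise}

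\subsection{Upper bounds for $S_t$}
Let $k\geq1$ be an integer, and compare \eqref{local} for $\la=k$ and
$\la=k+1$. By Plancherel's theorem, the two functions $u_0$ differ by
at most $Ck^{\frac{n-1}2}$ in $L^2(\R^n)$. Hence
$$
\sum_{k\leq\la_j<k+1}\phi_j(x)^2\ \leq\ C\,(k+1)^{n-1}\,,\qquad x\in M\,.
$$
This also holds for $k=0$, since $A(1)\leq C$. For $k\leq\la_j<k+1$ we
have $|\la_j^2-\la^2|\geq\la\,(|k-\la|-1)$. If
$\la^{-2}\leq t\leq\la^{-1}$, the Cauchy--Schwarz inequality therefore
gives
\begin{equation}\label{St}
\begin{split}
\|S_t\|_{L^2\to L^\infty}^2
&\leq\max_{x\in M}\sum_je^{-2t|\la_j^2-\la^2|}\,\phi_j(x)^2
\leq C\sum_{k\geq0}(k+1)^{n-1}e^{-2t\la|k-\la|}\\
&\leq C\bigl(\la^{n-1}(t\la)^{-1}+(t\la)^{-n}\bigr)
\leq C\la^{n-2}\,t^{-1}\,.
\end{split}
\end{equation}

\subsection{Proof of Theorem~\ref{weyl}}
By \eqref{tail}, it is enough to bound each of the three terms on the
right of \eqref{identity} by $C\la^{n-1}$ in $L^\infty(M)$.
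Lemma~\ref{bounds}(ii) and \eqref{St} show that
$$
\|F(\la^{-1})\|_\infty\leq C\la^{n-1}\,,\qquad
\|F'(t)\|_\infty\leq C\la^{n-\frac12}\,t^{-\frac12}
\quad\text{for }\la^{-2}\leq t\leq\la^{-1}\,.
$$
This settles the first two terms.

For $0<t\leq\la^{-2}$, write
$$
F'(t)\ =\ E\,S_tE\,Rv_t+e^{t\la^2}e^{-t\Delta}\,(Ru_t-E\,Ru_t)\,.
$$
The heat semigroup is a contraction on $L^\infty(M)$, and
$\|Eg\|_\infty\leq A(\la)\|g\|\leq C\la^{\frac n2}\|g\|$. Moreover,
$\|Ru_t\|_\infty\leq C\la^{n+1}$ by \eqref{R} and the definition of
$u_t$. These bounds and \eqref{small} give
$\|F'(t)\|_\infty\leq C\la^{n+1}$. Integration over $(0,\la^{-2})$
completes the proof. \qed

\end{document}
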